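\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=black]{hyperref}

\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\tn}[1]{\lvert\!\lvert\!\lvert#1\rvert\!\rvert\!\rvert}
\newcommand{\dd}{\mathfrak d}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
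\newcommand{\eps}{\varepsilon}
\newcommand{\mlim}{\mu\text{-}\lim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}

\title[$L$-orthogonal elements and $Q$-points]{$L$-orthogonal sequences yield $L$-orthogonal elements exactly when there is a $Q$-point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove in ZFC that a Banach space with an $L$-orthogonal sequence and no $L$-orthogonal element exists if, and only if, there are no $Q$-points. This identifies the exact hypothesis behind the independence theorem of Avil\'es, Mart\'inez-Cervantes, Poveda and S\'aenz. When such spaces exist, their least density is the dominating number $\dd$, and $\ell_\infty$ can be renormed to be one of them. The main step is that every $Q^+(\omega)$-measure has a $Q$-point in its support. Our results answer Questions 1, 2 and 4 of \cite{AMPS}.
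\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a real Banach space. An element $x^{**}\in X^{**}$ is \emph{$L$-orthogonal} if
\[
\norm{x+x^{**}}=1+\norm{x}\qquad(x\in X),
\]
and a sequence $(x_n)_{n\in\omega}$ in the unit ball $B_X$ is \emph{$L$-orthogonal} if
\[
\lim_n\norm{x+x_n}=1+\norm{x}\qquad(x\in X).
\]
Up to renorming, each of these objects exists precisely when $X$ contains $\ell_1$. This is due to Godefroy \cite[Theorem II.4]{God} for elements, and to Kadets, Shepelska and Werner \cite[Theorem 4.3]{KSW} for sequences.

Avil\'es, Mart\'inez-Cervantes and Rueda Zoca \cite{AMR} asked whether, for a fixed norm, a sequence always produces an element. They showed that it does in spaces of small density, and in all spaces if there is a selective ultrafilter. They also showed that, if there are no $Q$-points, the element cannot always be found among the weak$^*$ cluster points of the sequence \cite[Theorem 7.4]{AMR}. Recall that a free ultrafilter on $\omega$ is a \emph{$Q$-point} if it contains a selector of every partition of $\omega$ into finite sets, where a \emph{selector} is a set with at most one point in each piece. Hru\v s\'ak and S\'aenz \cite{HS} proved that the limit of an $L$-orthogonal sequence along a $Q$-point is always $L$-orthogonal.

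To exclude all elements of the bidual, one must handle limits along finitely additive measures as well as ultrafilters. Avil\'es, Mart\'inez-Cervantes, Poveda and S\'aenz \cite{AMPS} constructed a counterexample of density $2^{\mathfrak c}$, assuming that there are no measures of a kind they call fit $Q$-measures. They verified this assumption in the models of Laver, Mathias and Miller, and so proved that the problem is independent of ZFC. Their assumption is formally stronger than the absence of $Q$-points. We close the gap between the two hypotheses, and we determine how small and how far from $L$-orthogonality a counterexample can be.

\begin{mthm}[Characterization by $Q$-points]\label{thm:main}
The following are equivalent in $\mathrm{ZFC}$.
\begin{enumerate}
\item There are no $Q$-points.
\item Some Banach space has an $L$-orthogonal sequence and no $L$-orthogonal element.
\item Every Banach space that contains $\ell_1$ and has a biorthogonal system of cardinality $\dd$ admits an equivalent norm as in \textup{(2)}.
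\item There is a Banach space $X$ of density $\dd$, with a $1$-unconditional basis and an $L$-orthogonal sequence, such that
\[
\inf_{x\in S_X}\max\{\norm{x^{**}+x},\norm{x^{**}-x}\}=1\quad\text{for every }x^{**}\in B_{X^{**}}.
\]
\end{enumerate}
If these conditions hold, the least density of a space as in \textup{(2)} is $\dd$.
\end{mthm}

Here $\dd\le\mathfrak c$ is the dominating number. Clause (3) applies, for instance, to $\ell_1\oplus\ell_2(\dd)$ and to $\ell_\infty$. The value $1$ in (4) is the least that the triangle inequality allows, while an $L$-orthogonal element gives $2$.

The proof uses the following notions. The first is taken from \cite{AMPS}.

\begin{definition}
Let $\mu$ be a bounded, finitely additive signed measure on the subsets of $\omega$. Suppose that $\mu$ is \emph{free}, that is, zero on finite sets.
\begin{enumerate}
\item $\mu$ is a \emph{$Q^+(\omega)$-measure} if $\mu\ge0$ and each partition of $\omega$ into finite sets has a selector $S$ with $\mu(S)>0$.
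\item For a partition $\cP$ of $\omega$ into finite sets, put
\[
s_\cP(\mu)=\sup\{|\mu|(S):S\text{ is a selector of }\cP\},
\]
and let $q(\mu)=\inf_\cP s_\cP(\mu)$.
\item If $\mu\geq 0$, its \emph{support} $\supp\mu$ is the set of ultrafilters all of whose members have positive measure.
\end{enumerate}
\end{definition}

The next two results connect $Q$-points, measures and $L$-orthogonality.

\begin{theorem}\label{thm:support}
A free measure $\mu\ge0$ is a $Q^+(\omega)$-measure if, and only if, $\supp\mu$ contains a $Q$-point.
\end{theorem}

\begin{theorem}\label{thm:formula}
For every free measure $\mu$ with $\norm\mu=1$,
\[
\inf\bigl(\norm{x+\mlim x_n}-\norm x\bigr)=2q(\mu)-1,
\]
where the infimum is over all Banach spaces $X$, all $L$-orthogonal sequences $(x_n)$ in $X$ and all $x\in X$.
\end{theorem}

By Theorem~\ref{thm:support}, no model of ZFC has $Q^+(\omega)$-measures but no $Q$-points, so \cite[Question 1]{AMPS} has a negative answer. Theorem~\ref{thm:formula} answers \cite[Questions 2 and 4]{AMPS}. The remaining Question 3 was addressed by Borodulin-Nadzieja, Mart\'inez-Celis, Morawski and \'Swierczy\'nska \cite[\S6]{BMMS}, who proved that the existence statements for several weak kinds of $Q$-measure are equivalent. They also note that a measure with selectors of \emph{full} measure gives a $Q$-point; see Horvath and \"Ozalp \cite{HO} for more on such measures. Sets of full measure automatically generate a filter. The difficulty in Theorem~\ref{thm:support} is to choose compatible selectors when they only have positive measure.

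After the preliminaries in \S\ref{sec:prelim}, the set-theoretic part of the paper (\S\ref{sec:measures}) proves Theorem~\ref{thm:support}. The Banach space part (\S\ref{sec:banach}) begins with Theorem~\ref{thm:formula} in \S\ref{sec:limits} and the lower bound on the density in \S\ref{sec:small}. The renorming is constructed in \S\ref{sec:renorm} and the space of clause (4) in \S\ref{sec:extreme}. Two open questions are stated in \S\ref{sec:questions}. No forcing is used. The consistency of a counterexample follows from Theorem~\ref{thm:main} and Miller's theorem that Laver's model has no $Q$-points \cite{Miller}.

\section{Preliminaries}\label{sec:prelim}

From now on, a \emph{partition} is a partition of $\omega$ into nonempty finite sets. Given a partition $\cP$ and $A\subseteq\omega$, we write $[A]_\cP$ for the union of the pieces that meet $A$. We call $A$ \emph{$\cP$-saturated} if $A=[A]_\cP$.

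The cardinal $\dd$ is the least size of a family in $\omega^\omega$ that is cofinal under eventual domination. It has uncountable cofinality; see \cite[\S2]{Blass}. The definition gives the following property.
\begin{itemize}
\item[$(*)$] If $H\subseteq\omega^\omega$ and $|H|<\dd$, there is an increasing $g\in\omega^\omega$, with $g(n)>n$ for all $n$, such that for each $h\in H$ we have $g(n)>h(n)$ infinitely often.
\end{itemize}

For $h\in\omega^\omega$, a set $S\subseteq\omega$ is \emph{$h$-sparse} if $h(n)<m$ whenever $n<m$ are in $S$. For a partition $\cP$, let $h_\cP(n)$ be the maximum of the piece containing $n$. Every $h_\cP$-sparse set is a selector of $\cP$. Hence, if $h$ eventually dominates $h_\cP$, every $h$-sparse set is a selector of $\cP$ up to a finite set.

In the other direction, for each $h$ fix integers $0=m_0<m_1<\cdots$ such that
\begin{equation}\label{eq:intervals}
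n<m_k\ \Longrightarrow\ h(n)<m_{k+1},
\end{equation}
and let $\mathcal I_h$ be the partition into the intervals $[m_k,m_{k+1})$. The next lemma is standard; compare \cite[\S3]{HO}.

\begin{lemma}\label{lem:test}
There is a family $\cD$ of at most $\dd$ partitions with the following property. For every partition $\cP$ there is $\cR\in\cD$ such that each selector of $\cR$ is the union of two selectors of $\cP$ and a finite set.
\end{lemma}

\begin{proof}
Take the partitions $\mathcal I_h$ with $h$ in a dominating family of size $\dd$. By \eqref{eq:intervals}, splitting a selector of $\mathcal I_h$ according to the parity of $k$ gives two $h$-sparse sets. So it suffices that $h$ eventually dominate $h_\cP$.
\end{proof}

In particular, a free ultrafilter that contains a selector of each member of $\cD$ is a $Q$-point.

\begin{notation}
A \emph{measure} is a bounded, finitely additive signed measure on all subsets of $\omega$. We identify measures with the elements of $\ell_1^{**}=\ell_\infty^*$, and write $\mu(a)=\int a\,d\mu$ for $a\in\ell_\infty$. Thus $\norm\mu=|\mu|(\omega)$. Every measure is the sum of an element of $\ell_1$ and a free measure. The unit vectors of $\ell_1$ are denoted by $e_n$. For a bounded sequence $(x_n)$ in $X$, the element $\mlim x_n\in X^{**}$ is defined by $x^*\mapsto\mu\bigl((x^*(x_n))_n\bigr)$.
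\end{notation}

\begin{lemma}\label{lem:round}
Let $\mu$ be a free measure and $\cP$ a partition. If $a\in\ell_\infty$ satisfies $\sum_{n\in P}|a_n|\le1$ for all $P\in\cP$, then $|\mu|(|a|)\le s_\cP(\mu)$.
\end{lemma}

\begin{proof}
Let $N\geq1$. The integers $\lfloor N|a_n|\rfloor$ add up to at most $N$ on each piece. So the sequence $(\lfloor N|a_n|\rfloor)_n$ is the sum of the characteristic functions of $N$ selectors. It follows that $|\mu|(|a|)\le s_\cP(\mu)+\norm\mu/N$.
\end{proof}

Finally, let $\mu\ge0$ be free. A family of sets whose finite intersections have positive measure extends to an ultrafilter in $\supp\mu$: add the complements of all null sets, and extend to any ultrafilter.

\section{From $Q^+(\omega)$-measures to $Q$-points}\label{sec:measures}

\subsection{Selectors of almost full measure}

We first reduce Theorem~\ref{thm:support} to probability measures with $q=1$. The starting point is the usual argument that the sets of full measure form a nonmeager filter; compare \cite[\S1]{BMMS} and \cite[\S3]{HO}.

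\begin{lemma}\label{lem:attained}
Let $\mu$ be a free measure.
\begin{enumerate}
\item For every $h\in\omega^\omega$ there are a partition $\cP$ and a set $N$ with $|\mu|(N)=0$ such that $S\setminus N$ is $h$-sparse for every selector $S$ of $\cP$.
\item For every $h\in\omega^\omega$ and $\eps>0$ there is an $h$-sparse set $S$ with $|\mu|(S)>q(\mu)-\eps$.
\item There is a partition $\cP$ with $s_\cP(\mu)=q(\mu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $(m_k)$ as in \eqref{eq:intervals}, and put $N_Z=\bigcup_{k\in Z}[m_k,m_{k+1})$ for $Z\subseteq\omega$. As $Z$ runs over an uncountable almost disjoint family of infinite sets, the sets $N_Z$ are almost disjoint. So one of them, say $N=N_Z$, is $|\mu|$-null. Let $\cP$ be the partition into intervals whose left endpoints are $0$ and the numbers $m_k$ with $k\in Z$.

Let $S$ be a selector of $\cP$, and let $n<m$ be in $S\setminus N$. Then $n<m_k\le m$ for some $k\in Z$. Since $m\notin N$, we get $m\ge m_{k+1}>h(n)$.

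(2) This follows from (1), because $s_\cP(\mu)\ge q(\mu)$.

(3) Choose partitions $\cP_j$ with $s_{\cP_j}(\mu)\to q(\mu)$. Apply (1) to a function $h$ that eventually dominates every $h_{\cP_j}$. For each $j$, every selector of the resulting partition $\cP$ is a selector of $\cP_j$ up to a null set. Hence $s_\cP(\mu)\le s_{\cP_j}(\mu)$ for all $j$.
\end{proof}

The next reduction is of the same kind as the equivalences in \cite[\S6]{BMMS}. We prove it in the form that we need.

\begin{lemma}\label{lem:reduce}
Let $\mu$ be a $Q^+(\omega)$-measure. There is $A\subseteq\omega$ with $\mu(A)>0$ such that the probability measure $\nu(B)=\mu(A\cap B)/\mu(A)$ has $q(\nu)=1$.
\end{lemma}

\begin{proof}
Choose $\cP$ with $s_\cP(\mu)=q(\mu)$, and let $A$ be a selector of $\cP$ of positive measure. Fix a partition $\cR$ and $\eps>0$. Since $A$ is a selector of $\cP$, the finite sets $[A\cap R]_\cP$, for $R\in\cR$, are pairwise disjoint. The nonempty ones, together with the pieces of $\cP$ that miss $A$, form a partition $\cR'$ coarser than $\cP$.

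Let $T$ be a selector of $\cR'$ with $\mu(T)>q(\mu)-\eps$. The disjoint union $T\cup(A\setminus[T]_\cP)$ is a selector of $\cP$, so its measure is at most $q(\mu)$. Therefore $\mu(A\setminus[T]_\cP)<\eps$.

The set $A\cap[T]_\cP$ is a selector of $\cR$. Indeed, two of its points in one $R\in\cR$ would lie in two different pieces of $\cP$. Both pieces would meet $T$ and be contained in $[A\cap R]_\cP\in\cR'$, which is impossible. Thus $s_\cR(\nu)\geq 1-\eps/\mu(A)$, and $\eps$ and $\cR$ were arbitrary.
\end{proof}

\subsection{A $Q$-point in the support}

In the next two lemmas, $\nu$ is a free probability measure with $q(\nu)=1$.

\begin{lemma}\label{lem:atom}
Suppose that $\supp\nu$ contains no $Q$-point. Then, for every ultrafilter $\cU$ and every partition $\cP$,
\[
\inf\{\nu(B):B\in\cU,\ B\text{ is $\cP$-saturated}\}=0.
\]
\end{lemma}

\begin{proof}
Suppose that the infimum is $\delta>0$. Take a selector $S$ of $\cP$ with $\nu(\omega\setminus S)<\delta/2$. The complement of $[S]_\cP$ is saturated and has measure less than $\delta$, so $[S]_\cP\in\cU$. Since $S$ is a selector, $A\mapsto[A\cap S]_\cP$ is a Boolean homomorphism into the algebra of subsets of $[S]_\cP$. Hence
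\[
\cV=\{A\subseteq\omega:[A\cap S]_\cP\in\cU\}
\]
is an ultrafilter. As $[A\cap S]_\cP\cap S=A\cap S$, each $A\in\cV$ satisfies
\[
\nu(A)\ge\nu([A\cap S]_\cP)-\nu(\omega\setminus S)>\delta/2.
\]
In particular $\cV\in\supp\nu$. Every partition has a selector whose complement has measure less than $\delta/2$, and such a selector must belong to $\cV$. So $\cV$ is a $Q$-point, a contradiction.
\end{proof}

The following lemma is the central step. Its use of $(*)$ is modelled on Ketonen's construction of $P$-points \cite{Ket}. Ketonen's method is also used in \cite{HO}, to obtain new $Q$-points from given ones.

\begin{lemma}\label{lem:step}
Suppose that $\supp\nu$ contains no $Q$-point. Let $\cF$ be a family of fewer than $\dd$ sets of positive measure, closed under finite intersections. Then every partition $\cP$ has a selector $S$ such that $\nu(S\cap F)>0$ for all $F\in\cF$.
\end{lemma}

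\begin{proof}
Extend $\cF$ to an ultrafilter $\cU\in\supp\nu$. By Lemma~\ref{lem:atom}, there are $\cP$-saturated sets $B_0\supseteq B_1\supseteq\cdots$ in $\cU$ with $\nu(B_k)\to0$. The sets $A_m=B_m\setminus B_{m+1}$ are saturated and pairwise disjoint.

Let $F\in\cF$ and $k\in\omega$. For all $l>k$,
\[
0<\nu(F\cap B_k)\le\sum_{m=k}^{l-1}\nu(F\cap A_m)+\nu(B_l).
\]
Letting $l\to\infty$, we see that $\nu(F\cap A_m)>0$ for some $m\geq k$. So we can choose a positive integer $h_F(k)$ such that
\[
\nu(F\cap A_m)>1/h_F(k)\quad\text{for some }m\ge k.
\]

Apply $(*)$ to $\{h_F:F\in\cF\}$ to obtain $g$. Since $q(\nu)=1$, for each $m$ there is a selector $S_m$ of $\cP$ with $\nu(\omega\setminus S_m)<1/g(m)$. Put
\[
S=\bigcup_{m\in\omega}(S_m\cap A_m).
\]
Each piece of $\cP$ meets at most one $A_m$, so $S$ is a selector of $\cP$.

Given $F\in\cF$, take $k$ with $g(k)>h_F(k)$, and then $m\ge k$ with $\nu(F\cap A_m)>1/h_F(k)$. Since $g(m)\ge g(k)$,
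\[
\nu(S\cap F)\ge\nu(F\cap A_m)-\nu(\omega\setminus S_m)>\frac1{h_F(k)}-\frac1{g(m)}>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:support}]
A $Q$-point in $\supp\mu$ supplies a selector of positive measure for each partition.

Conversely, let $\mu$ be a $Q^+(\omega)$-measure, and take $\nu$ from Lemma~\ref{lem:reduce}. Then $\supp\nu\subseteq\supp\mu$. Suppose that $\supp\nu$ contains no $Q$-point. List the family $\cD$ of Lemma~\ref{lem:test} as $\{\cR_\alpha:\alpha<\dd\}$. We recursively choose selectors $S_\alpha$ of $\cR_\alpha$ so that all their finite intersections have positive $\nu$-measure. At stage $\alpha$, the sets $S_\beta$ with $\beta<\alpha$ have at most $|\alpha|+\aleph_0<\dd$ finite intersections, counting $\omega$ as the empty one. Lemma~\ref{lem:step} therefore provides $S_\alpha$.

Now extend $\{S_\alpha:\alpha<\dd\}$ to an ultrafilter in $\supp\nu$. It is a $Q$-point by Lemma~\ref{lem:test}, a contradiction.
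\end{proof}

\section{Banach spaces with $L$-orthogonal sequences}\label{sec:banach}

\subsection{Limits along measures}\label{sec:limits}

Sparse subsequences of an $L$-orthogonal sequence behave like the basis of $\ell_1$. This idea underlies the positive results of \cite{AMR,HS,AMPS}. We use it in the following form.

\begin{lemma}\label{lem:sparse}
Let $(x_n)$ be an $L$-orthogonal sequence in $X$, let $x\in X$ and let $\eps>0$. There is $h\in\omega^\omega$ such that, for every $h$-sparse set $S$ and every $\theta\in\{-1,1\}^\omega$, some $x^*\in B_{X^*}$ satisfies $x^*(x)\ge\norm x-\eps$ and
\[
\theta_nx^*(x_n)\ge1-\eps\quad\text{for all but finitely many }n\in S.
\]
\end{lemma}

\begin{proof}
The set $E_n=\{x+\sum_{i<n}c_ix_i:c_i\in\{-1,0,1\}\}$ is finite. So there is $k_n$ such that
\[
\norm{y\pm x_m}\ge\norm y+1-2^{-n-1}\eps\qquad(y\in E_n,\ m\ge k_n).
\]
Put $h(n)=k_{n+1}$. Let $S$ be $h$-sparse; we may assume that it is infinite. Let $n_1<n_2<\cdots$ be its elements that are at least $k_0$. The vector $y_j=x+\sum_{i=1}^j\theta_{n_i}x_{n_i}$ lies in $E_{n_j+1}$, and $n_{j+1}>k_{n_j+1}$. Applying the displayed inequality successively for $n=0,n_1+1,\dots,n_{j-1}+1$ gives $\norm{y_j}\ge\norm x+j-\eps$.

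A norming functional $x_j^*$ for $y_j$ must then satisfy $x_j^*(x)\ge\norm x-\eps$ and $\theta_{n_i}x_j^*(x_{n_i})\ge1-\eps$ for all $i\le j$. Let $x^*$ be a weak$^*$ cluster point of $(x_j^*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Fix $\eps>0$, and choose $\theta\in\{-1,1\}^\omega$ with $\mu(\theta)>1-\eps$.

For the lower bound, let $X$, $(x_n)$ and $x$ be given, and take $h$ from Lemma~\ref{lem:sparse}. By Lemma~\ref{lem:attained}(2), there is an $h$-sparse set $S$ with $|\mu|(S)>q(\mu)-\eps$. Let $x^*$ be the functional given by Lemma~\ref{lem:sparse}, and put $a_n=x^*(x_n)$. Then $|a_n-\theta_n|\le\eps$ for almost all $n\in S$, and $|a_n-\theta_n|\le2$ for all $n$. Hence
\[
\mu(a)\ge\mu(\theta)-\eps-2|\mu|(\omega\setminus S)\ge2q(\mu)-1-4\eps.
\]
Evaluating at $x^*$ gives $\norm{x+\mlim x_n}\ge\norm x+2q(\mu)-1-5\eps$.

For the upper bound we use, up to signs, the sequence of \cite[Proposition 7.2]{AMR}, which also appears in \cite[\S4.2]{AMPS}. Take $\cP$ with $s_\cP(\mu)=q(\mu)$, and let $K\subseteq2^\omega$ be the compact set of its selectors. Define $x_n\in C(K)$ by $x_n(S)=\theta_n$ if $n\in S$, and $x_n(S)=-\theta_n$ otherwise. If $f\in C(K)$ depends on finitely many pieces of $\cP$ and $n$ lies outside them, then $\norm{f+x_n}=\norm f+1$. Such functions are dense, so $(x_n)$ is $L$-orthogonal.

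Let $\lambda$ be a Radon probability measure on $K$, and put $b_n=\lambda(\{S:n\in S\})$. Then $\lambda(x_n)=\theta_n(2b_n-1)$, and $\sum_{n\in P}b_n\le1$ for all $P\in\cP$. The measure $|\mu|-\theta\mu$ is nonnegative and has total mass less than $\eps$. So, writing $\mathbf 1$ for the constant function, the value of $\mathbf 1+\mlim x_n$ at $\lambda$ is within $\eps$ of
\[
1+|\mu|(2b-1)=2|\mu|(b).
\]
This number lies in $[0,2q(\mu)]$ by Lemma~\ref{lem:round}. The ball of $C(K)^*$ is the absolutely convex hull of the probability measures. Therefore
\begin{equation}\label{eq:upper}
\norm{\mathbf 1+\mlim x_n}\le2q(\mu)+\eps.
\end{equation}
Since $\norm{\mathbf 1}=1$, the proof is complete.
\end{proof}

We obtain the characterization requested in \cite[Question 4]{AMPS}. For ultrafilters it is the theorem of \cite{HS}. Sufficiency for probability measures with selectors of full measure was proved in \cite[\S4.1]{AMPS}.

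\begin{cor}\label{cor:char}
For a measure $\mu$, the following are equivalent.
\begin{enumerate}
\item The $\mu$-limit of every $L$-orthogonal sequence is $L$-orthogonal.
\item $\mu$ is free and $q(\mu)=\norm\mu=1$.
\end{enumerate}
\end{cor}

\begin{proof}
Assume (1). The basis of $\ell_1$ gives $\norm\mu=1$. Replacing its $n$-th term by $0$ gives $\norm\mu-|\mu(\{n\})|=1$, so $\mu$ is free. Then $q(\mu)=1$ by Theorem~\ref{thm:formula}. The converse follows from the same theorem and the bound $\norm{\mlim x_n}\le1$.
\end{proof}

\begin{remark}
Suppose that $\mu$ is a free probability measure and that every partition has a selector of measure at least $\delta>0$. In \cite[Question 2]{AMPS} it is asked whether
\[
\norm{x+\mlim x_n}\ge\norm x+\delta\norm{\mlim x_n}
\]
for every $L$-orthogonal sequence and every $x$. If there are no $Q$-points, there is no such $\mu$, by Theorem~\ref{thm:support}. If there is a $Q$-point, the inequality fails for every $\delta\in(0,1)$, as follows.

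For $i=0,1$, let $\mu_i$ be the $\{0,1\}$-valued measure of the image of the $Q$-point under $n\mapsto2n+i$. Put $t=\max\{\delta,1/2\}$ and $\mu=t\mu_0+(1-t)\mu_1$. Every partition has a selector of measure at least $t$, and the partition into the pairs $\{2n,2n+1\}$ shows that $q(\mu)=t$. With $\theta$ constantly $1$, \eqref{eq:upper} gives $\norm{\mathbf 1+\mlim x_n}\le2t<1+\delta$. Evaluation at $\emptyset\in K$ shows that $\norm{\mlim x_n}=1$.
\end{remark}

\subsection{Spaces of small density}\label{sec:small}

The lower bound in Theorem~\ref{thm:main} is a version of the small-density theorem of \cite{AMR}.

\begin{prop}\label{prop:small}
If $X$ has density less than $\dd$, then every $L$-orthogonal sequence $(x_n)$ in $X$ has an $L$-orthogonal weak$^*$ cluster point.
\end{prop}

\begin{proof}
Let $D\subseteq X$ be dense with $|D|<\dd$. For $x\in D$ and $j\ge1$, let $h_{x,j}$ be given by Lemma~\ref{lem:sparse} with $\eps=1/j$. By enlarging it, we may assume that it is increasing. Let $H$ be the set of finite maxima of these functions. Apply $(*)$ to $\{h\circ h:h\in H\}$ to obtain $g$. Put $n_0=0$ and $n_{k+1}=g(n_k)$. For $h\in H$, the set
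\[
S_h=\{n_k:h(n_k)<n_{k+1}\}
\]
is $h$-sparse, and $S_h\cap S_{h'}=S_{\max\{h,h'\}}$.

Each $S_h$ is infinite. Otherwise, for all large $k$ and all $n\in[n_k,n_{k+1})$, we would have
\[
g(n)\le n_{k+2}\le h(h(n_k))\le h(h(n)),
\]
contrary to the choice of $g$. So some free ultrafilter contains every $S_h$. Let $x^{**}\in B_{X^{**}}$ be the weak$^*$ limit of $(x_n)$ along it. Lemma~\ref{lem:sparse}, with $\theta$ constantly $1$, gives $\norm{x+x^{**}}\ge\norm x+1-2/j$ for all $x\in D$ and $j\geq 1$. Hence $x^{**}$ is $L$-orthogonal.
\end{proof}

\subsection{Renormings without $L$-orthogonal elements}\label{sec:renorm}

In this subsection we prove the following result.

\begin{theorem}\label{thm:renorm}
Suppose that there are no $Q$-points. Let $X$ be a Banach space that contains $\ell_1$ and has a biorthogonal system of cardinality $\dd$. Then $X$ has an equivalent norm with an $L$-orthogonal sequence and no $L$-orthogonal element.
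\end{theorem}

As in \cite[\S4.3]{AMPS}, we take a supremum of seminorms and give each of them an extra coordinate that singles it out. There the seminorms are indexed by measures. Here they are indexed by partitions, which is why $\dd$ of them suffice.

Add the partition into singletons to the family $\cD$ of Lemma~\ref{lem:test}. List $\cD\times\omega$ as $\{(\cP_\alpha,k_\alpha):\alpha<\dd\}$, with every pair occurring uncountably often. Put
\[
C_\alpha=\Bigl\{a\in\ell_\infty:a_n=0\text{ for }n<k_\alpha,\ \sum_{n\in P}|a_n|\le1\text{ for }P\in\cP_\alpha\Bigr\}.
\]
These are weak$^*$ compact, absolutely convex subsets of $B_{\ell_\infty}$, and one of them equals $B_{\ell_\infty}$.

\begin{lemma}\label{lem:kill}
Suppose that there are no $Q$-points. For every $\mu\in\ell_1^{**}$ and $\eps>0$ there are uncountably many $\alpha<\dd$ with $\sup_{a\in C_\alpha}|\mu(a)|<\eps$.
\end{lemma}

\begin{proof}
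Write $\mu=y+\mu_0$, with $y\in\ell_1$ and $\mu_0$ free. By Theorem~\ref{thm:support}, $|\mu_0|$ is not a $Q^+(\omega)$-measure. By Lemma~\ref{lem:test}, there is then $\cR\in\cD$ with $s_\cR(\mu_0)=0$. Choose $k$ with $\sum_{n\ge k}|y_n|<\eps$. If $(\cP_\alpha,k_\alpha)=(\cR,k)$, then $\mu_0$ vanishes on $C_\alpha$ by Lemma~\ref{lem:round}, and $\alpha$ is as required.
\end{proof}

The copy of $\ell_1$ in $X$ need not be complemented. The next two lemmas deal with this. The first adapts the minimal seminorm argument of \cite[Theorem 4.3]{KSW}.

\begin{lemma}\label{lem:extend}
Let $Y$ be a subspace of $X$, let $(e_n)$ be a sequence in $B_Y$, and let $p\le\norm\cdot$ be a seminorm on $Y$ with $p(y+e_n)\to p(y)+1$ for all $y\in Y$. Then $p$ extends to a seminorm $\tilde p\le\norm\cdot$ on $X$ with $\tilde p(x+e_n)\to\tilde p(x)+1$ for all $x\in X$.
\end{lemma}

\begin{proof}
Consider the seminorms on $X$ that extend $p$ and are bounded by $\norm\cdot$. One of them is $x\mapsto\inf_{y\in Y}(p(y)+\norm{x-y})$, and the pointwise infimum of a chain of them is another. By Zorn's lemma there is a minimal one, $\tilde p$.

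Fix $x\in X$ and put $c=\sup_{y\in Y}\bigl(p(y)-\tilde p(y-x)\bigr)$. We claim that $c\ge\tilde p(x)$. If $\tilde p(x)=0$, take $y=0$. Otherwise let $c^+=\max\{c,0\}$, and consider the seminorm
\[
p'(z)=\inf_{t\in\mathbb R}\bigl(\tilde p(z-tx)+c^+|t|\bigr)\le\tilde p(z).
\]
By homogeneity, $\tilde p(y-tx)+c^+|t|\ge p(y)$ for all $y\in Y$ and $t\in\mathbb R$. So $p'$ extends $p$, and $p'=\tilde p$ by minimality. Thus $0<\tilde p(x)=p'(x)\le c^+$, which proves the claim.

For every $y\in Y$ we have $\tilde p(x+e_n)\ge p(y+e_n)-\tilde p(y-x)$. Hence
\[
\liminf_n\tilde p(x+e_n)\ge c+1\ge\tilde p(x)+1.
\]
The opposite estimate is the triangle inequality.
\end{proof}

\begin{lemma}\label{lem:biorth}
Let $X$ have a biorthogonal system of cardinality $\dd$, and let $Y\subseteq X$ be a separable subspace. Then $X$ has a biorthogonal system $(u_\alpha,u_\alpha^*)_{\alpha<\dd}$ with $\norm{u_\alpha}=1$, $\sup_\alpha\norm{u_\alpha^*}<\infty$ and $u_\alpha^*|_Y=0$.
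\end{lemma}

\begin{proof}
Let $(u_\alpha,v_\alpha^*)_{\alpha\in\Gamma}$ be biorthogonal, with $|\Gamma|=\dd$ and $\norm{u_\alpha}=1$. Since $\dd$ has uncountable cofinality, we may shrink $\Gamma$ so that the functionals are uniformly bounded. Bounded subsets of $Y^*$ are weak$^*$ separable and metrizable. So there is a countable $\Gamma_0\subseteq\Gamma$ such that each $v_\alpha^*|_Y$ is the weak$^*$ limit of a sequence $(v^*_{\beta_j}|_Y)_j$ with $\beta_j\in\Gamma_0$.

Let $w_\alpha^*$ be a weak$^*$ cluster point of $(v_{\beta_j}^*)_j$ in $X^*$. It agrees with $v_\alpha^*$ on $Y$, and it vanishes at $u_\gamma$ for every $\gamma\in\Gamma\setminus\Gamma_0$. The pairs $(u_\alpha,v_\alpha^*-w_\alpha^*)$, for $\alpha\in\Gamma\setminus\Gamma_0$, form the required system.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:renorm}]
An equivalent norm on a subspace extends to an equivalent norm on the whole space. So we may assume that $Y=\ell_1$ is contained in $X$ isometrically. Take $(u_\alpha,u_\alpha^*)_{\alpha<\dd}$ from Lemma~\ref{lem:biorth}. For $y\in Y$ put
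\[
p_\alpha(y)=\sup_{a\in C_\alpha}\langle a,y\rangle=\sum_{P\in\cP_\alpha}\max\{|y_n|:n\in P,\ n\ge k_\alpha\},
\]
where $\max\emptyset=0$. If $y$ is finitely supported, then $p_\alpha(y+e_n)=p_\alpha(y)+1$ for large $n$. By density, $p_\alpha$ satisfies the hypothesis of Lemma~\ref{lem:extend}. We keep the name $p_\alpha$ for the resulting extension to $X$.

Let $\pi\colon X\to X/Y$ be the quotient map. Choose $z\in X/Y$ and $\varphi\in(X/Y)^*$ with $\varphi(z)=1$, and define an equivalent norm on $X/Y$ by
\[
\rho(w)=\max\{|\varphi(w)|,\norm{w-\varphi(w)z}\}.
\]
Then $\rho(z)=1$, and
\begin{equation}\label{eq:rho}
\rho(w)\le1\ \Longrightarrow\ \min\{\rho(w+z),\rho(w-z)\}\le1.
\end{equation}
For $x\in X$ define
\[
N(x)=\sup_{\alpha<\dd}\bigl(p_\alpha(x)+2|u_\alpha^*(x)|\bigr),\qquad\tn x=N(x)+\rho(\pi x).
\]

\begin{claim}
$\tn\cdot$ is an equivalent norm that agrees with $\norm\cdot$ on $Y$, and $(e_n)$ is $L$-orthogonal for it.
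\end{claim}

\begin{proof}[Proof of claim]
We have $N\le M\norm\cdot$ for some $M$. Also $N=\norm\cdot$ on $Y$, since some $C_\alpha$ equals $B_{\ell_\infty}$. For $x\in X$ and $y\in Y$,
\[
\norm x\le N(y)+\norm{x-y}\le N(x)+(M+1)\norm{x-y}.
\]
So $\norm x\le N(x)+(M+1)\norm{\pi x}$, and the two norms are equivalent.

Since $u_\alpha^*(e_n)=0$, for every $\alpha$ we have
\[
\liminf_nN(x+e_n)\ge p_\alpha(x)+1+2|u_\alpha^*(x)|.
\]
As $N(e_n)=1$, it follows that $N(x+e_n)\to N(x)+1$. Finally, $\pi(x+e_n)=\pi x$.
\end{proof}

\begin{claim}
Every $L$-orthogonal element for $\tn\cdot$ belongs to $Y^{\perp\perp}$.
\end{claim}

\begin{proof}[Proof of claim]
Let $x^{**}$ be such an element. By Goldstine's theorem, it is the weak$^*$ limit of a net $(v_i)$ in $X$ with $\tn{v_i}\le1$. Choose $x$ with $\pi x=z$. By \eqref{eq:rho},
\[
\min_\pm\tn{v_i\pm x}\le N(v_i)+N(x)+1\le1-\rho(\pi v_i)+\tn x.
\]
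By weak$^*$ lower semicontinuity, $\liminf_i\tn{v_i\pm x}\ge1+\tn x$ for both signs. Hence $\rho(\pi v_i)\to0$, and so $x^{**}$ vanishes on $Y^\perp$.
\end{proof}

\begin{claim}
No $\mu\in Y^{\perp\perp}=\ell_1^{**}$ is $L$-orthogonal for $\tn\cdot$.
\end{claim}

\begin{proof}[Proof of claim]
We may assume that $\norm\mu=\tn\mu=1$. By Lemma~\ref{lem:kill}, there is $\alpha$ with $|\mu(a)|\le1/2$ for all $a\in C_\alpha$. The dual ball of the norm $\max\{\norm\cdot,2p_\alpha\}$ on $\ell_1$ is $\conv(B_{\ell_\infty}\cup2C_\alpha)$, because this set is weak$^*$ compact. On it, $\mu$ is bounded by $1$. So, by Goldstine's theorem, $\mu$ is the weak$^*$ limit of a net $(y_i)$ in $Y$ with $\norm{y_i}\le1$ and $p_\alpha(y_i)\le1/2$.

In the supremum defining $N(u_\alpha+y_i)$, each term of index $\beta\ne\alpha$ is at most $\norm{u_\alpha+y_i}\le2$. The term of index $\alpha$ is at most $p_\alpha(u_\alpha)+5/2$. Since $N(u_\alpha)\ge p_\alpha(u_\alpha)+2$, we get $N(u_\alpha+y_i)\le N(u_\alpha)+1/2$. As $\pi y_i=0$, weak$^*$ lower semicontinuity gives $\tn{u_\alpha+\mu}\le\tn{u_\alpha}+1/2$.
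\end{proof}

The three claims prove the theorem.
\end{proof}

\begin{cor}\label{cor:mbasis}
Let $X$ be a Banach space with a Markushevich basis. Then $X$ has an equivalent norm with an $L$-orthogonal sequence and no $L$-orthogonal element if, and only if, $X$ contains $\ell_1$, the density of $X$ is at least $\dd$, and there are no $Q$-points.
\end{cor}

\begin{proof}
In infinite dimension, a Markushevich basis is a biorthogonal system whose cardinality is the density of the space. So the conditions are sufficient by Theorem~\ref{thm:renorm}. They are necessary by \cite{KSW}, Proposition~\ref{prop:small} and Corollary~\ref{cor:char}, respectively.
\end{proof}

\subsection{A space where $L$-orthogonality fails maximally}\label{sec:extreme}

It remains to construct the space in clause (4) of Theorem~\ref{thm:main}. We keep the sets $C_\alpha$ of \S\ref{sec:renorm}.

\begin{theorem}\label{thm:extreme}
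Suppose that there are no $Q$-points. There is a Banach space $X$ of density $\dd$, with a $1$-unconditional basis and an $L$-orthogonal sequence, such that for all $x^{**}\in B_{X^{**}}$ and $\eps>0$ some $x\in S_X$ satisfies $\norm{x^{**}\pm x}\le1+\eps$ for both signs.
\end{theorem}

\begin{proof}
Let $E$ be the $c_0$-sum of the spaces $\ell_r(\dd)$, for $r=2,3,\dots$. Then $E^*$ is the $\ell_1$-sum of their duals, and $E^{**}$ is the $\ell_\infty$-sum of the spaces $\ell_r(\dd)$. We regard the elements of all three spaces as functions of the pairs $(r,\alpha)$. Every element of $E^{**}$ has countable support.

Let $W$ be the set of pairs $(a,\varphi)\in B_{\ell_\infty}\times B_{E^*}$ such that $a$ and $\varphi$ are finitely supported and
\[
\varphi(r,\alpha)\ne0\ \Longrightarrow\ a\in C_\alpha\qquad(r\geq 2,\ \alpha<\dd).
\]
Let $X=\ell_1\oplus E$, with the norm
\[
\norm{(y,z)}=\sup\{\langle a,y\rangle+\varphi(z):(a,\varphi)\in W\}.
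\]
The pairs $(a,0)$ and $(0,\varphi)$ in $W$ give the first inequality in
\[
\max\{\norm y_1,\norm z_E\}\le\norm{(y,z)}\le\norm y_1+\norm z_E.
\]
So $X$ is a Banach space of density $\dd$. The set $W$ is invariant under changes of signs of the coordinates, so the unit vectors form a $1$-unconditional basis.

Let $(a,\varphi)\in W$. Only finitely many $\alpha$ occur in the support of $\varphi$. For each of them, all large $n$ exceed $k_\alpha$ and lie outside the pieces of $\cP_\alpha$ that meet the support of $a$. Thus $(a+\chi_{\{n\}},\varphi)\in W$ for all large $n$, and
\[
\liminf_n\norm{(y+e_n,z)}\ge\langle a,y\rangle+\varphi(z)+1.
\]
Taking the supremum over $W$ shows that $((e_n,0))_n$ is $L$-orthogonal.

Now let $x^{**}=(\mu,\zeta)\in\ell_1^{**}\oplus E^{**}$ have norm at most $1$. The projection of $X$ onto $E$ has norm one, so $\norm\zeta\le1$. Choose $r$ with $2^{1/r}<1+\eps/2$. By Lemma~\ref{lem:kill}, there is $\alpha$ such that $\zeta(r,\alpha)=0$ and $\sup_{a\in C_\alpha}|\mu(a)|<\eps/2$. Let $u\in E$ be the unit vector at $(r,\alpha)$, and put $x=(0,u)$. Then $\norm x=1$ and $\norm{\zeta\pm u}\le2^{1/r}$.

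The sets
\[
W_0=\{x^*\in B_{X^*}:x^*(x)=0\},\qquad W_1=C_\alpha\times B_{E^*}
\]
are convex and weak$^*$ compact, and $W\subseteq W_0\cup W_1$. Since $B_{X^*}$ is the weak$^*$ closed convex hull of $W$, it is contained in $\conv(W_0\cup W_1)$. On $W_0$, the functionals $x^{**}\pm x$ are bounded by $1$. On $W_1$, they are bounded by $\eps/2+2^{1/r}<1+\eps$. Therefore $\norm{x^{**}\pm x}\le1+\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clause (1) implies (3) and (4), by Theorems~\ref{thm:renorm} and~\ref{thm:extreme}. Clause (4) implies (2), and so does (3), applied to $\ell_1(\dd)$. That (2) implies (1) is the theorem of \cite{HS}; it also follows from Corollary~\ref{cor:char}, applied to the measure of a $Q$-point. The assertion about density follows from (4) and Proposition~\ref{prop:small}.
\end{proof}

\section{Open questions}\label{sec:questions}

We have not been able to remove the Markushevich basis from Corollary~\ref{cor:mbasis}.

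\begin{question}
Does Theorem~\ref{thm:renorm} hold for every Banach space of density at least $\dd$ that contains $\ell_1$?
\end{question}

The forcing arguments of \cite{AMPS} apply to a class of ideals wider than the null ideals of measures, whereas \S\ref{sec:measures} uses the numerical values of the measure.

\begin{question}
Suppose that an ideal $\mathcal J$ on $\omega$ contains the finite sets and has a ccc quotient, and that every partition has a selector outside $\mathcal J$. Must there be a $Q$-point?
\end{question}

\begin{thebibliography}{BMMS}

\bibitem[AMPS]{AMPS}
A.~Avil\'es, G.~Mart\'inez-Cervantes, A.~Poveda and L.~S\'aenz,
\emph{A Banach space with $L$-orthogonal sequences but without $L$-orthogonal elements}, arXiv:2501.06537.

\bibitem[AMR]{AMR}
A.~Avil\'es, G.~Mart\'inez-Cervantes and A.~Rueda Zoca,
\emph{$L$-orthogonal elements and $L$-orthogonal sequences}, Int. Math. Res. Not. (2023); arXiv:2104.05535.

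\bibitem[Bla]{Blass}
A.~Blass, \emph{Combinatorial cardinal characteristics of the continuum}, Handbook of Set Theory, Springer, 2010, 395--489.

\bibitem[BMMS]{BMMS}
P.~Borodulin-Nadzieja, A.~Mart\'inez-Celis, A.~Morawski and J.~\'Swierczy\'nska,
\emph{On the Rudin-Blass ordering of measures}, arXiv:2504.14678.

\bibitem[God]{God}
G.~Godefroy, \emph{Metric characterization of first Baire class linear forms and octahedral norms}, Studia Math. \textbf{95} (1989), 1--15.

\bibitem[HO]{HO}
S.~Horvath and T.~\"Ozalp, \emph{On the number of $Q$-points}, arXiv:2608.08223.

\bibitem[HS]{HS}
M.~Hru\v s\'ak and L.~S\'aenz, characterization of $Q$-points by $L$-orthogonal sequences, cited as reported in \cite[\S1 and \S4.1]{AMPS}.

\bibitem[KSW]{KSW}
V.~Kadets, V.~Shepelska and D.~Werner,
\emph{Thickness of the unit sphere, $\ell_1$-types, and the almost Daugavet property}, Houston J. Math. \textbf{37} (2011); arXiv:0902.4503.

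\bibitem[Ket]{Ket}
J.~Ketonen, \emph{On the existence of $P$-points in the Stone-\v Cech compactification of integers}, Fund. Math. \textbf{92} (1976), 91--94.

\bibitem[Mil]{Miller}
A.~W.~Miller, \emph{There are no $Q$-points in Laver's model for the Borel conjecture}, Proc. Amer. Math. Soc. \textbf{78} (1980), 103--106.

\end{thebibliography}

\end{document}
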